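# Weak gravity and Festina Lente versus D-term inflation in general $\mathcal N=1$ supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cribiori and Farakos argued that the Festina Lente bound excludes slow-roll inflation driven by one massive vector multiplet with constant gauge coupling and no superpotential. We extend this to a bound on the D-term energy valid for any Kähler potential, superpotential, gauge kinetic function and gauge group. For a compact U(1) acting on a simply connected scalar manifold of non-positive curvature, we obtain a stronger constraint from the weak gravity conjecture alone: D-term domination lasts fewer than three e-folds, without any slow-roll approximation. Finally, we construct D-term models with an arbitrary single-well potential that evade both constraints.

## 1 Introduction and discussion

Swampland conjectures are especially restrictive in supergravity, because supersymmetry ties the vacuum energy to charges and masses. In $\mathcal N=1$ theories, the moment map fixes both the D-term potential and the coupling of the gravitino to the vectors. A pure Fayet–Iliopoulos term is therefore in tension with the magnetic weak gravity conjecture (WGC) [1, 2] and with the Festina Lente (FL) bound [3, 4]. Related results hold for $\mathcal N=2$ de Sitter critical points with light charged gravitini [5].

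Cribiori and Farakos [6] carried this reasoning over to the inflationary models of [7]. These contain one massive vector multiplet, a constant gauge coupling and no superpotential. In them the slow-roll parameter equals $m_A^2/3H^2$. The vector is thus light during inflation, and the massless charged gravitino violates FL. To our knowledge, this is the strongest available swampland constraint of this kind on inflation with a massive vector.

Three caveats are listed in [6]. The FL bound has to be applied to a time-dependent background, it has to be applied to a massive vector, and a superpotential might change the conclusion. In addition, the black hole argument for FL has recently been questioned [8]. We address these points with three results.

First, we keep FL as it is used in [6] and drop all restrictions on the model. If FL applies to vectors of mass at most $\kappa H$, with $0<\kappa<2$, then wherever $V>0$
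$$
\frac{V_D}{V}\le\delta_*(\kappa)+\frac{3\,(\epsilon+2c\,\mathcal S)}{c^2\kappa^2},\qquad c=\sqrt6-\frac32 .
\tag{1.1}
$$
Here $\epsilon$ is the slow-roll parameter and $\mathcal S$ measures the charge of the F-terms and the Green–Schwarz couplings. The number $\delta_*(\kappa)<1$ is the optimal bound on the fraction of the energy carried by the D-terms of light vectors. It holds whatever the superpotential.

Second, we dispense with FL. Let a compact U(1) act on a complete, simply connected scalar manifold of non-positive curvature. This class includes canonical Kähler potentials and all Hermitian symmetric spaces of non-compact type. We show that the magnetic WGC implies
$$
m_A^2\ge 2g\sqrt{2V_D}.
\tag{1.2}
$$
For vanishing F-terms this gives $\epsilon\ge\sqrt{8/3}\,gM_P/H$, which is parametrically stronger than the FL constraint. We also bound the duration of D-term domination, in the sense of (4.8) below, on every expanding spatially flat homogeneous solution.

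Third, we show that the term $\mathcal S$ in (1.1) cannot be removed. With a Stückelberg vector and a suitable superpotential, any smooth potential with a single quadratic zero can be supplied almost entirely by the D-term. The vector and all scalars other than the inflaton are then heavy. A superpotential can therefore rescue D-term inflation from FL, but only if the vector is heavy.

Several ingredients are known. The relations between F- and D-terms in section 2 are those of [9], which we use away from critical points; see also [10]. Bounds on vacuum D-terms in terms of F-terms and charge ratios were found in [11]. The quantization of Fayet–Iliopoulos terms is due to [12]. The distinction between gaugings with and without a fixed point was stressed in [13, 14]. The idea that F-terms could stabilize a field-dependent Fayet–Iliopoulos term while the D-term drives inflation appears in [15], and its difficulties in string-inspired models were analyzed in [16]. Our construction uses a stabilizer field as in [17].

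All statements concern classical two-derivative supergravity with standard D-terms, and the conjectures are assumptions. We set $M_P=1$, restoring it in a few formulae.

## 2 Basic elements of $\mathcal N=1$ supergravity

### 2.1 Conventions

We follow [6, 18]. Writing $h_{\Lambda\Sigma}={\rm Im}f_{\Lambda\Sigma}$ and omitting theta terms, the bosonic Lagrangian is
$$
e^{-1}\mathcal L=\frac12R-g_{i\bar\jmath}D_\mu z^iD^\mu\bar z^{\bar\jmath}-\frac14h_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\mu\nu\,\Sigma}-V,
$$
with
$$
V=|F|^2-3|m|^2+V_D,\qquad V_D=\frac12h^{\Lambda\Sigma}\mathcal P_\Lambda\mathcal P_\Sigma .
\tag{2.1}
$$
Here $m=e^{K/2}W$ is the gravitino mass parameter, $F_i=e^{K/2}D_iW$ and $|F|^2=g^{i\bar\jmath}F_i\bar F_{\bar\jmath}$. The gravitino couples to $A^\Lambda_\mu$ with strength $\mathcal P_\Lambda/2$.

From the Killing vectors $k_\Lambda$ we define
$$
X^i_\Lambda=ik^i_\Lambda=g^{i\bar\jmath}\partial_{\bar\jmath}\mathcal P_\Lambda,\qquad 
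Q_{\Lambda i\bar\jmath}=\partial_i\partial_{\bar\jmath}\mathcal P_\Lambda,\qquad 
M^2_{\Lambda\Sigma}=2\,{\rm Re}\big(g_{i\bar\jmath}k^i_\Lambda\bar k^{\bar\jmath}_\Sigma\big).
$$
The $X_\Lambda$ are holomorphic, which is equivalent to $\nabla_i\nabla_j\mathcal P_\Lambda=0$. The matrix $Q_\Lambda$ reduces to the charge matrix for a canonical Kähler potential. We write $Q_\Lambda(v)=Q_{\Lambda i\bar\jmath}v^i\bar v^{\bar\jmath}$, and $Q_\Lambda(F)$ for its value on $\bar F^i=g^{i\bar\jmath}\bar F_{\bar\jmath}$. The squared vector masses are the eigenvalues of $M^2$ with respect to $h$.

Gauge invariance requires
$$
X^i_\Lambda F_i=\mathcal P_\Lambda\,m,\qquad k^i_\Lambda\partial_if_{\Sigma\Gamma}=C_{\Lambda\Sigma\Gamma}+\dots
\tag{2.2}
$$
The real constants $C$ are the Green–Schwarz coefficients. The dots denote the adjoint rotation of $f$, which vanishes when all three indices are contracted with the same vector.

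At a point with $V>0$ and $V_D>0$, we set $D^\Lambda=h^{\Lambda\Sigma}\mathcal P_\Sigma$ and
$$
X=D^\Lambda X_\Lambda,\qquad \mu^2=\frac{M^2(D,D)}{2V_D},\qquad \epsilon=\frac{g^{i\bar\jmath}\partial_iV\partial_{\bar\jmath}V}{V^2}.
$$
Then $|X|^2=\mu^2V_D$, and for a single vector $\mu=m_A$. Except in section 4.3, $H$ stands for $\sqrt{V/3}$.

### 2.2 Consequences of gauge invariance

We contract the first equation in (2.2) with a real vector $v^\Lambda$ and apply the Cauchy–Schwarz inequality. This gives
$$
(v^\Lambda\mathcal P_\Lambda)^2|m|^2\le\frac12M^2(v,v)\,|F|^2 .
\tag{2.3}
$$
For $v=D$ it reads $4V_D|m|^2\le\mu^2|F|^2$.

Next, we compute the slope of $V$ along $X$. Differentiating the same equation and contracting with $\bar F^j$, we find
$$
X^i_\Lambda\bar F^j\nabla_jF_i=\mathcal P_\Lambda\big(|F|^2+|m|^2\big)-Q_\Lambda(F).
$$
The tensor $\nabla_iF_j$ is symmetric, and
$$
\partial_i\big(|F|^2-3|m|^2\big)=\bar F^j\nabla_iF_j-2\bar mF_i .
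$$
For the D-term, $\partial_iV_D=D^\Lambda\partial_i\mathcal P_\Lambda-\frac12D^\Lambda D^\Sigma\partial_ih_{\Lambda\Sigma}$ and $X^i_\Lambda\partial_ih=\frac12k^i_\Lambda\partial_if$. Hence $X^i\partial_iV_D=\mu^2V_D-\frac14C(D,D,D)$. Adding the two contributions,
$$
X^i\partial_iV=V_D\big(\mu^2+2|F|^2-2|m|^2\big)-\mathcal S\,V^2,
\tag{2.4}
$$
where
$$
\mathcal S=\frac{D^\Lambda Q_\Lambda(F)+\frac14C(D,D,D)}{V^2}.
\tag{2.5}
$$
At a critical point this is equation (4.4) of [9].

One might hope to flatten the potential by cancelling $\mu^2$ against the gravitino mass in (2.4). Positive vacuum energy prevents this. We claim that $V>0$ implies
$$
\mu^2+2|F|^2-2|m|^2\ge c\,\mu^2,\qquad c=\sqrt6-\frac32\simeq0.949 .
\tag{2.6}
$$
If $|F|\ge|m|$, the inequality holds even with $c$ replaced by one. Otherwise $m\neq0$, so (2.3) forces $F\ne0$, and $t=|F|^2/|m|^2$ lies in $(0,1)$. Equation (2.3) gives $\mu^2\ge4V_D/t$, while $V>0$ gives $V_D>(3-t)|m|^2$. Therefore
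$$
\frac{2|m|^2-2|F|^2}{\mu^2}<\frac{t(1-t)}{2(3-t)}
=\frac12\left(5-(3-t)-\frac6{3-t}\right)\le\frac{5-2\sqrt6}{2}=1-c,
$$
which proves (2.6).

## 3 Festina Lente versus D-term inflation

The FL bound demands that a particle of mass $m$ and coupling $gq$ to a long-range vector obey $m^4\ge2(gq)^2V$ [4]. As in [6], we apply it to the gravitino mass parameter, and we count a vector as long-range when its mass is at most $\kappa H$. The choices $\kappa=1$ and $\kappa=1/6$ both appear in [6]. We allow any $0<\kappa<2$.

Let $D_L$ be the $h$-orthogonal projection of $D$ onto the light mass eigenstates, and let $V_L=\frac12h(D_L,D_L)$ be the energy it carries. The squared coupling of the gravitino to the canonically normalized light vectors is $V_L/2$. The conjecture then reads
$$
|m|^4\ge V_L\,V .
\tag{3.1}
$$

### 3.1 Light vectors

We first show that (3.1) bounds $V_L/V$ without any assumption on the dynamics. Suppose $V_L>0$ and take $v=D_L$ in (2.3). Since $v^\Lambda\mathcal P_\Lambda=2V_L$ and $M^2(v,v)\le2\kappa^2H^2V_L$, we obtain
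$$
4V_L|m|^2\le\kappa^2H^2|F|^2\le\frac{\kappa^2V}{3}\big(V-V_L+3|m|^2\big).
$$
With $s^2=V_L/V$ and $y=|m|^2/V$, this becomes
$$
3y\,(4s^2-\kappa^2)\le\kappa^2(1-s^2),
\tag{3.2}
$$
while (3.1) says $y\ge s>0$.

If $4s^2>\kappa^2$, then (3.2) forces $s<1$, and we may replace $y$ by $s$. If $4s^2\le\kappa^2$, then again $s<1$, and $12s^3\le3\kappa^2s$. In both cases
$$
12s^3\le\kappa^2(1+3s-s^2).
$$
The function $12s^3/(1+3s-s^2)$ increases from $0$ to $4$ on $[0,1]$. It follows that
$$
\frac{V_L}{V}\le\delta_*(\kappa),
\tag{3.3}
$$
where $\delta_*$ is the unique root in $(0,1)$ of
$$
12\,\delta_*^{3/2}=\kappa^2\big(1+3\sqrt{\delta_*}-\delta_*\big).
\tag{3.4}
$$
One has $\delta_*(1)\simeq0.343$ and $\delta_*(1/6)\simeq0.022$. For small $\kappa$, $\delta_*\simeq(\kappa^2/12)^{2/3}$.

Thus no superpotential allows light vectors to supply more than the fraction $\delta_*$ of the energy. The reason is that a Majorana mass for a charged gravitino breaks the gauge symmetry, and a light vector limits the size of this breaking.

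### 3.2 Heavy vectors and slow roll

The remaining part of $D$ lies along vectors heavier than $\kappa H$. Defining $w=|X|/V$, we have
$$
w^2=\frac{M^2(D,D)}{2V^2}\ge\frac{\kappa^2}{3}\,\frac{V_D-V_L}{V}.
\tag{3.5}
$$
On the other hand, (2.4), (2.6) and $|X^i\partial_iV|\le w\sqrt\epsilon\,V^2$ give
$$
c\,w^2-\mathcal S\le w\sqrt\epsilon .
$$
Multiplying by $2c$ and using $2cw\sqrt\epsilon\le\epsilon+c^2w^2$, we find
$$
c^2w^2\le\epsilon+2c\,\mathcal S .
\tag{3.6}
$$
Combining (3.3), (3.5) and (3.6) yields (1.1).

Consider first $F=0$ and $C=0$. Then (2.3) gives $m=0$, so (3.1) requires $V_L=0$, and we may replace $c$ by one. The result is $\epsilon\ge\kappa^2/3$. This is the conclusion of [6], now for any number of multiplets and any gauge group, with gauge couplings that may depend on the fields.

For a general superpotential, slow-roll inflation with $V_D\simeq V$ requires
$$
\mathcal S\gtrsim\frac{c\,\kappa^2}{6}\,(1-\delta_*).
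$$
For a single U(1), with $g^2=1/h$ and $q_F=Q(F)/|F|^2$, one has
$$
\mathcal S=\frac{V_D}{V^2}\,\frac{2q_F|F|^2+Cg^2V_D}{\mathcal P}.
\tag{3.7}
$$
There are thus only two ways out. Either the Green–Schwarz term is sizeable compared with $\mathcal P/g^2$, or the F-terms carry a charge $q_F/\mathcal P\gtrsim\kappa^2V/|F|^2$, up to a numerical factor.

When $\mathcal S\le0$, the bound can be compared with data. In single-field inflation the limit $r<0.036$ [19] means $\epsilon<0.00225$ at CMB scales. Equation (1.1) then gives $V_D/V<0.36$ for $\kappa=1$ and $V_D/V<0.30$ for $\kappa=1/6$.

### 3.3 Examples

In these examples there is one chiral multiplet, $Z=z+\bar z$, and the gauged isometry is $\delta z=-i\alpha$.

**Optimality of $\delta_*$.** Take $K=J(Z)$, a constant $W$ and a constant $g$. Then
$$
\mathcal P=J',\qquad m_A^2=2g^2J'',\qquad |F|^2=|m|^2J'^2/J'',
$$
so (2.3) is an equality. Given $V_0>0$, choose $J'$, $J''$ and $W$ at $Z=0$ such that
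$$
V_D=\delta_*V_0,\qquad m_A^2=\kappa^2V_0/3,\qquad |m|^2=\sqrt{\delta_*}\,V_0 .
$$
By (3.4), $|F|^2=(1+3\sqrt{\delta_*}-\delta_*)V_0$, and hence $V=V_0$. Both (3.1) and (3.3) are saturated.

The derivatives $J'''$ and $J''''$ enter $V'$ and $V''$, respectively, with the non-zero coefficient $-|m|^2J'^2/J''^2$. We can therefore make this point a local minimum. The bound (3.3) cannot be improved even for metastable de Sitter vacua.

**Optimality of $c$.** In the same family, take $J'^2/J''=3-\sqrt6$ and let $V\to0^+$ at fixed $m$. Every step in the proof of (2.6) then becomes an equality.

**A Green–Schwarz term.** Take $K=\frac a2(Z+Z_0)^2$, $f=2ibz$ and $W=0$, with $a,b,Z_0>0$. The potential is
$$
V=\frac{a^2(Z+Z_0)^2}{2bZ}.
$$
It has a de Sitter minimum at $Z=Z_0$, where $m_A^2/H^2=3/(aZ_0^2)$. For small $aZ_0^2$ the vector is heavy, although $\epsilon=0$ and $V_D=V$. Hence the term containing $C$ in (2.5) is needed.

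## 4 WGC versus D-term inflation

We now abandon FL and consider the gauge group U(1), with any $W$ and $f$ and any number of chiral multiplets. We make two assumptions.

1. The scalar manifold is complete and simply connected, has non-positive sectional curvature, and $f$ is holomorphic on it.
2. The group is compact and acts non-trivially on the scalars. Its generator is normalized so that a rotation by $2\pi$ acts trivially on all fields.

With $g^2=1/h$ the coupling to unit charge, we have $V_D=g^2\mathcal P^2/2$ and $m_A^2=2g^2|k|^2$.

The magnetic WGC states $\Lambda_{UV}\lesssim gM_P$, which we impose with the local value of $g$. By (2.1),
$$
\mathcal P^2\le\frac{6\,(H^2+|m|^2)}{g^2}\lesssim\frac{6\,(H^2+|m|^2)}{\Lambda_{UV}^2}.
$$
An effective theory with $H$ and $|m|$ well below its cutoff therefore has $|\mathcal P|\ll1$. The only input from the WGC that we use is
$$
|\mathcal P|\le1 .
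\tag{4.1}
$$
For constant $f$ this needs the conjecture only for a massless vector, since the symmetry is restored at the point $z_0$ introduced below.

### 4.1 A lower bound on the vector mass

By Cartan's fixed point theorem [20], a compact group of isometries of such a manifold has a fixed point. Given a point $z$, let $z_0$ be the nearest fixed point. Let $\gamma(s)$, with $0\le s\le d$, be the unit-speed geodesic from $z_0$ to $z$ in the metric $g_{i\bar\jmath}dz^id\bar z^{\bar\jmath}$.

Three facts hold at $z_0$. Since $k=0$ there, (2.2) gives $C=0$. The eigenvalues of $Q$ are the integer charges of the chiral multiplets, whose largest modulus we call $q_{\max}\geq 1$. Finally, the gravitino has the integer charge $\mathcal P(z_0)/2$, so that [12]
$$
\mathcal P(z_0)\in2\mathbb Z .
\tag{4.2}
$$

A Killing vector restricted to a geodesic is a Jacobi field. In non-positive curvature, the norm of a Jacobi field is a convex function of $s$. Since $k(z_0)=0$, convexity implies
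$$
s\,|\nabla_{\dot\gamma(0)}k|\le|k(\gamma(s))|\le\frac sd\,|k(z)| .
\tag{4.3}
$$
Because $z_0$ is the nearest fixed point, $\dot\gamma(0)$ is orthogonal to the fixed set. The tangent space of that set is the kernel of $\nabla k$, and the non-zero eigenvalues of $\nabla k$ have modulus at least one. Hence $|\nabla_{\dot\gamma(0)}k|\ge1$, and (4.3) at $s=d$ gives $d\le|k(z)|$.

We now integrate $|d\mathcal P/ds|\le2|k|$ along $\gamma$ and use (4.3):
$$
|\mathcal P(z)-\mathcal P(z_0)|\le d\,|k(z)|\le|k(z)|^2 .
$$
By (4.1) and (4.2), the left-hand side is at least $|\mathcal P(z)|$. Therefore
$$
|k|^2\ge|\mathcal P|,\qquad\text{that is}\qquad m_A^2\ge2g\sqrt{2V_D}.
\tag{4.4}
$$

For $V_D=V$, this reads $m_A^2\ge2\sqrt6\,gHM_P$. It has the form of the FL bound, but it constrains the vector itself and follows from the WGC. In particular $m_A^2\geq 12H^2$, so the gravitino is not coupled to a long-range force. In this class of D-term backgrounds, the WGC thus implies FL for the gravitino, which is one direction of the equivalence suggested in [6].

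We also need to control $Q$ away from $z_0$. Let $\mathcal R$ be an upper bound on $|R_{i\bar\jmath l\bar n}u^i\bar u^{\bar\jmath}v^l\bar v'^{\bar n}|$ for unit vectors $u,v,v'$. Since $\nabla_l\nabla_i\mathcal P=0$, we have
$$
\nabla_lQ_{i\bar\jmath}=[\nabla_l,\nabla_{\bar\jmath}]\,\partial_i\mathcal P,
$$
which is the Riemann tensor contracted with $\partial\mathcal P$. For a parallel unit vector $u$ along $\gamma$, it follows that $|dQ(u)/ds|\le2\mathcal R|k|$. Integrating as above, we obtain for any vector $v$ at $z$
$$
|Q(v)|\le\big(q_{\max}+\mathcal R|k|^2\big)|v|^2 .
\tag{4.5}
$$

### 4.2 The slope of the potential

Let $V>0$ and $\mathcal P\ne0$. Reversing the generator if necessary, we take $\mathcal P>0$. Dividing (2.4) by $D=g^2\mathcal P$ and using (2.6) and (4.5), we get
$$
ik^i\partial_iV\ge|k|^2\big(c\,g^2\mathcal P-\mathcal R|F|^2\big)-q_{\max}|F|^2 .
\tag{4.6}
$$
The left-hand side is at most $|k|\sqrt\epsilon\,V$.

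If the bracket is non-negative, the right-hand side divided by $|k|$ is non-decreasing in $|k|$. We may then use (4.4) and arrive at
$$
\sqrt\epsilon\;\ge\;\frac{2c\,V_D-(q_{\max}+\mathcal R|\mathcal P|)\,|F|^2}{V\sqrt{|\mathcal P|}} .
\tag{4.7}
$$
If the bracket is negative, so is the right-hand side of (4.7), and the inequality holds trivially.

For $F=0$ we have $m=0$ and can replace $c$ by one. This gives
$$
\epsilon\ge\frac4{|\mathcal P|}=\sqrt{\frac83}\,\frac{gM_P}{H}.
$$
The FL argument gave $\epsilon\ge\kappa^2/3$. Here $\epsilon\ge4$, and the bound grows with the hierarchy between $gM_P$ and $H$.

With F-terms, slow roll requires
$$
2cV_D\le(q_{\max}+\mathcal R|\mathcal P|)|F|^2+\sqrt{\epsilon|\mathcal P|}\,V .
$$
The D-term can then dominate the F-terms parametrically only if the charges are large or the curvature is of order $gM_P/H$ in Planck units. This extends the vacuum bounds of [11] to inflation with a Fayet–Iliopoulos term and a curved scalar manifold.

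### 4.3 Beyond slow roll

A steep potential does not by itself exclude inflation, since the trajectory may turn rapidly. We therefore consider an arbitrary homogeneous solution in an expanding, spatially flat universe, in the gauge $A_\mu=0$. With $T=g_{i\bar\jmath}\dot z^i\dot{\bar z}^{\bar\jmath}$, the Einstein equations are $3H^2=T+V$ and $\dot H=-T$.

We say that the D-term dominates when
$$
V>0,\qquad(q_{\max}+\mathcal R|\mathcal P|)\,\big(|F|^2+T\big)\le c\,V_D .
\tag{4.8}
$$
We are going to show that any time interval on which (4.8) holds and $|\mathcal P|\le\mathcal P_0\le1$ contains at most
$$
\Delta N\le2\sqrt{\frac{2\mathcal P_0}{3c}}+\frac{\mathcal P_0}{c}<3
\tag{4.9}
$$
e-folds.

Condition (4.8) excludes $\mathcal P=0$, so we can take $\mathcal P>0$ throughout. The scalar equations of motion, together with $\nabla_i\nabla_j\mathcal P=0$, give the exact relation
$$
\ddot{\mathcal P}+3H\dot{\mathcal P}=2Q(\dot z)-2ik^i\partial_iV .
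$$
Set $Y=|F|^2+T$. By (4.5) and (4.6), the right-hand side is at most
$$
2q_{\max}Y-2|k|^2\big(c\,g^2\mathcal P-\mathcal RY\big).
$$
The bracket is positive by (4.8), so (4.4) yields
$$
\ddot{\mathcal P}+3H\dot{\mathcal P}\le2(q_{\max}+\mathcal R\mathcal P)Y-4cV_D\le-2cV_D .
$$
Since $q_{\max}\ge1$, we also have $3H^2\le V_D+Y\le2V_D$. With primes denoting derivatives with respect to the number of e-folds,
$$
\mathcal P''+(3-\epsilon_H)\,\mathcal P'\le-3c,\qquad\epsilon_H=T/H^2\in[0,3].
\tag{4.10}
$$

At any zero of $\mathcal P'$ we have $\mathcal P''<0$. The interval therefore consists of at most one rising phase followed by at most one falling phase.

In the rising phase $\mathcal P''\le-3c$, and $\mathcal P'\geq0$ at its end. If it lasts $N_1$ e-folds, $\mathcal P$ grows by at least $\frac32cN_1^2$. Hence $N_1\le\sqrt{2\mathcal P_0/3c}$.

In the falling phase, $v=-\mathcal P'\ge0$ obeys $v'\ge3c-3v$. Thus $v\ge c(1-e^{-3n})$ after $n$ e-folds. If this phase lasts $N_2=x/3$ e-folds, then
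$$
\mathcal P_0\ge\frac c3\big(x-1+e^{-x}\big)\ge\frac c3\,\frac{x^2}{2+x},
$$
where we used $e^{-x}\ge(2-x)/(2+x)$. Solving the quadratic inequality gives
$$
N_2\le\frac{\mathcal P_0}{c}+\sqrt{\frac{2\mathcal P_0}{3c}} .
$$
The sum $N_1+N_2$ is bounded as in (4.9), and at $\mathcal P_0=1$ the bound is about $2.73$. For $\mathcal P_0\ll1$, as the WGC requires, D-term domination lasts only a fraction of an e-fold.

### 4.4 Examples

**Canonical fields.** For $K=|z|^2$, $W=0$, unit charge and no Fayet–Iliopoulos term, one has $\mathcal P=|k|^2=|z|^2$. Then (4.4) is saturated, and so is $\epsilon\ge4/|\mathcal P|$. In standard hybrid D-term inflation, the trajectory instead lies in the fixed set. There $|\mathcal P|\ge2$, and we recover the conflict with the WGC found in [2].

**The cylinder.** Take $K=\frac a2Z^2$ with $z\sim z+2\pi i$, gauge the shift, and set $W=0$. Then $|k|^2=a$ and $\mathcal P=aZ$, so (4.4) fails for $a<|\mathcal P|\le1$. Simple connectedness therefore cannot be dropped. The shift gaugings of [6] likewise have no fixed point, and for them we rely on section 3.

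## 5 D-term inflation evading both constraints

The previous sections suggest where to look for a viable model: a gauging without fixed points, supplemented by a charged F-term. We now show that this suffices.

Let $u(\phi)$ be any function such that $u(\phi)/\phi^2$ is smooth and positive. The quadratic and Starobinsky potentials are examples. We will realize
$$
U(\phi)=g^2\eta^2u(\phi),\qquad\eta\ll1 .
$$

### 5.1 The model

We take three chiral multiplets, $z\sim z+2\pi i$, $S$ and $\Phi=(\phi+i\chi)/\sqrt2$, with a constant gauge coupling $g$ and
$$
K=\frac a2Z^2+|\Phi|^2+e^{-\omega(\phi,\chi)}|S|^2,\qquad W=S\,\Phi\,e^{-z}.
\tag{5.1}
$$
Both functions are invariant under $\delta z=-i\alpha$, $\delta S=-i\alpha S$. The moment map is $\mathcal P=aZ+e^{-\omega}|S|^2$.

The potential depends on $S$ only through $|S|^2$, so $S=0$ is a consistent truncation. On this locus the gravitino is massless and $m_A^2=2g^2a$. The physical scalars $\psi=\mathcal P/\sqrt{2a}$, $\phi$ and $\chi$ are canonical, with potential
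$$
V=\frac{g^2}2\mathcal P^2+|F|^2,\qquad|F|^2=|\Phi|^2e^{|\Phi|^2+\omega}\exp\Big(\frac{\mathcal P^2}{2a}-\frac{\mathcal P}a\Big).
\tag{5.2}
$$
This is strictly convex in $\psi$, with $V_{\psi\psi}\ge m_A^2$. Its unique minimum in $\psi$ is determined by
$$
(1-\mathcal P)\,|F|^2=g^2a\,\mathcal P .
\tag{5.3}
$$

To fix $\omega$, choose a constant $\beta>0$ and set
$$
\mathcal U(\phi,\chi)=U(\phi)\Big(1+\frac{\chi^2}{\phi^2}\Big)(1+\beta\chi^2).
$$
Define $p(\phi,\chi)\in[0,1)$ as the unique solution of
$$
\mathcal U=g^2\Big(\frac{p^2}2+\frac{ap}{1-p}\Big),
\tag{5.4}
$$
and take
$$
e^{\omega}=\frac{g^2a\,p}{(1-p)\,|\Phi|^2}\,\exp\Big(\frac pa-\frac{p^2}{2a}-|\Phi|^2\Big).
\tag{5.5}
$$
Both $p/\mathcal U$ and $\mathcal U/|\Phi|^2$ extend to smooth positive functions at $\Phi=0$. Hence $\omega$ is smooth everywhere.

By construction, $\mathcal P=p$ solves (5.3), and $V=\mathcal U$ there. The potential therefore has a valley at $S=\chi=0$ and $\psi=\psi_*(\phi)=p/\sqrt{2a}$. Along it we have exactly
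$$
V=U(\phi),\qquad\epsilon=\frac12\Big(\frac{U'}U\Big)^2 .
$$
The valley ends in a supersymmetric Minkowski vacuum at $\phi=0$.

### 5.2 Masses and hierarchies

Since $\partial_\psi V=0$ and $V=\mathcal U$ on the surface $\mathcal P=p(\phi,\chi)$, the Hessian on the valley is
$$
V_{\psi\psi}\,(d\psi-\psi_*'d\phi)^2+U''d\phi^2+2U\Big(\beta+\frac1{\phi^2}\Big)d\chi^2 .
\tag{5.6}
$$
Thus $m_\chi^2\ge6\beta H^2$.

For the stabilizer, set $\sigma=e^{-\omega}|S|^2$ and use $|F|^2\ge|F_S|^2/g_{S\bar S}$. This gives
$$
|F|^2-3|m|^2\ge|F|^2_{S=0}\;e^{\sigma}\big((1+\sigma)^2-3\sigma\big)=|F|^2_{S=0}\big(1+O(\sigma^2)\big).
$$
The D-term contributes $g^2p\,\sigma$ at linear order. Therefore $m_S^2\ge g^2p$.

Now choose $a=\eta^{3/2}$ and restrict $\phi$ to a compact interval not containing zero. With $p=\eta\hat p$, equation (5.4) at $\chi=0$ becomes
$$
\frac{\hat p^2}2+\frac{\eta^{1/2}\hat p}{1-\eta\hat p}=u .
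$$
By the implicit function theorem, $\hat p=\sqrt{2u}+O(\eta^{1/2})$, and the same estimate holds for its derivatives. It follows that
$$
\frac{V_D}V=1-O(\eta^{1/2}),\qquad\frac{m_A^2}{H^2}=\frac6{\eta^{1/2}u},\qquad\frac{m_S^2}{H^2}\ge\frac{3\hat p}{\eta\,u},\qquad\frac H{gM_P}=\eta\sqrt{\frac u3}.
\tag{5.7}
$$
Moreover, $\psi_*=\eta^{1/4}\hat p/\sqrt2$, so the valley becomes straight as $\eta\to0$. The $(\psi,\phi)$ block of (5.6) has trace $V_{\psi\psi}(1+\psi_*'^2)+U''$ and determinant $V_{\psi\psi}U''$. Its eigenvalues are therefore $V_{\psi\psi}\ge m_A^2$ and $U''$, up to relative corrections of order $\eta^{1/2}$.

For small $\eta$ and large $\beta$, the model is thus single-field inflation with potential $U$, driven by the D-term. The gravitino is massless and charged, but the only vector is much heavier than $H$, so FL imposes no condition. The magnetic WGC allows $\Lambda_{UV}\gg H$. Consistently with (1.1), one finds $q_F=1$ and $\mathcal S\simeq m_A^2/V\gg1$.

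As an illustration, take a plateau with $u\simeq1$, $g=0.1$ and $H=10^{-5}M_P$. Then (5.7) gives $m_A\simeq21H$, and the D-term supplies about $98\%$ of the energy. The global R-symmetry acting on $S$ can be broken by adding $S^4e^{-4z}$ to $W$, which changes neither the valley nor the masses.

**Open questions.** We have not embedded (5.1) in string theory, nor studied its anomalies and loop corrections. Section 3 retains the assumption of [6] that FL holds for light vectors on inflating backgrounds. There, (3.3) holds on any trajectory, whereas (1.1) is informative only when $\epsilon$ is small. Section 4 avoids FL and slow roll, but it treats a single U(1). For groups of higher rank, $D$ need not generate a closed subgroup, and an extension of (4.4) would require a further argument.
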